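# On the solutions of the local $n$-simplex equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$, we classify the irreducible varieties of $n\times n$ matrices that are invariant under rescaling of rows and columns and on which the local $n$-simplex equation is generically solvable. They are the spaces of tridiagonal matrices whose zero pattern belongs to an explicit list. For $n\ge4$ there are $(321n+380)\,4^{n-5}$ of them, and the largest have dimension $n+2$. We prove that each of them generates a rational $(n+1)$-simplex map. Finally, we show that the list of patterns is the same for matrix-valued entries.

## 1 Introduction

The hierarchy of $n$-simplex equations contains the Yang–Baxter equation ($n=2$), Zamolodchikov's tetrahedron equation [2] ($n=3$) and the Bazhanov–Stroganov equation [3] ($n=4$). Consecutive members are linked by matrix refactorisation: a solution of the local $n$-simplex equation is a candidate for an $(n+1)$-simplex map [4, 5]. This raises two questions. For which matrices can the local equation be solved? And when its solution is not unique, can one select a branch that satisfies the $(n+1)$-simplex equation?

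For $n=2$, these questions were studied by Kashaev, Korepanov and Sergeev [6, 7], and non-unique solutions were exploited by Igonin and Konstantinou-Rizos [8]. For $n=3$, examples of 4-simplex maps were derived in [9, 10]. The closest work to ours is by Chirkov and Konstantinou-Rizos [1], who considered $3\times3$ matrices whose entries are free variables or zeros. Their list consists of

$$
{\rm A}=\begin{pmatrix}*&*&0\\ *&*&0\\0&0&*\end{pmatrix},\quad
{\rm B}=\begin{pmatrix}*&*&0\\ *&*&*\\0&0&0\end{pmatrix},\quad
{\rm C}=\begin{pmatrix}0&*&0\\ *&0&*\\0&*&0\end{pmatrix},\quad
{\rm D}=\begin{pmatrix}0&0&0\\ *&0&0\\0&*&*\end{pmatrix},
$$

together with their reflections and subpatterns. They deduced that the resulting maps have dimension at most 20, constructed a 4-simplex map for each of the four matrices, and proposed the classification problem for general $n$.

For higher $n$ there are several constructions of simplex maps: linear ones [11, 12], amalgams of lower solutions [13], and maps built from polygon equations [5, 14, 15]. We know of no classification of the matrices that solve the local equation for any $n\ge4$.

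In this paper we treat all $n$, and we allow algebraic relations between the entries, provided that they survive rescaling of rows and columns. In particular, we:

- classify all such families of matrices on which the local $n$-simplex equation is solvable (Theorem 3.1);
- count them, and obtain the sharp bound $(n+1)(n+2)$ for the dimension of the associated maps (Corollary 3.2);
- construct a rational $(n+1)$-simplex map for every solvable family (Sections 4.1 and 4.2);
- extend the classification of patterns to matrix-valued entries (Proposition 4.6).

Section 2 fixes the notation and describes the two sides of the local equation as networks. Section 3 contains the classification, and Section 4 the construction of the maps. Section 5 lists the questions that remain open.

## 2 Preliminaries

### 2.1 Notation

- A *pattern* is a set $P\subset\{1,\dots,n\}^2$, and $V_P$ is the space of complex matrices that vanish outside $P$. A row or column of $P$ is *multiple* if it contains at least two elements of $P$.
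- A *family* is an irreducible Zariski closed set $W\subset{\rm Mat}_n(\mathbb C)$ that is invariant under left and right multiplication by invertible diagonal matrices. Its pattern consists of the entries that do not vanish identically on $W$. Examples are $V_P$ and the set of matrices of rank at most $r$.
- The *reflection* of $L$ is given by $L^*_{pq}=L_{n+1-q,\,n+1-p}$.
- The *block* $s{:}t$ is the principal submatrix with indices $s,\dots,t$.

### 2.2 The local $n$-simplex equation and $(n+1)$-simplex maps

Consider the space with coordinates $[a,b]$, $1\le a\le b\le n$. For $k=0,\dots,n$, let $\hat X^k$ act as the $n\times n$ matrix $X^k$ on the coordinates
$$[1,k],\dots,[k,k],\ [k+1,k+1],\dots,[k+1,n]$$
and as the identity on the others. The *local $n$-simplex equation* is
$$F(U)=G(X),\qquad F(U)=\hat U^0\hat U^1\cdots\hat U^n,\quad G(X)=\hat X^n\cdots\hat X^1\hat X^0. \tag{1}$$
For $n=3$, with the coordinates numbered lexicographically, the factors act on $123$, $145$, $246$ and $356$, as in [1].

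A family $W$ is *solvable* if (1) has a solution $U\in W^{n+1}$ for every $X$ in a Zariski dense subset of $W^{n+1}$.

Let $S$ be a rational self-map of $W^{n+1}$, whose arguments we place in *slots* $0,\dots,n$. Given matrices $X^{ij}\in W$, $0\le i<j\le n+1$, let $S_k$ act as $S$ on
$$(X^{0k},\dots,X^{k-1,k},X^{k,k+1},\dots,X^{k,n+1}).$$
Thus $X^{ij}$ occupies slot $j-1$ of $S_i$ and slot $i$ of $S_j$. We call $S$ an *$(n+1)$-simplex map* if
$$S_{n+1}\circ\dots\circ S_0=S_0\circ\dots\circ S_{n+1}, \tag{2}$$
with both sides defined at a generic point. We refer to the left side as the *increasing* order and to the right side as the *decreasing* order. If, in addition, $U=S(X)$ solves (1), we say that $W$ *generates* $S$.

Transposing (1) and reversing the indices shows that (1) is invariant under $X^k\mapsto(X^{n-k})^*$, $U^k\mapsto (U^{n-k})^*$. This reflection interchanges the two orders in (2), so it takes simplex maps to simplex maps.

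The next fact is standard (cf. [4, 5]). Consider the space whose coordinates are the triples in $\{0,\dots,n+1\}$. Let $X^{ij}$ act on the triples containing $i$ and $j$, ordered by their third element.

**Lemma 2.1.** *Suppose that $U=S(X)$ solves (1), and let $(Y^{ij})$ be the image of $(X^{ij})$ under either side of (2). Then, with the pairs ordered lexicographically,*
$$Y^{01}Y^{02}\cdots Y^{n,n+1}=X^{n,n+1}\cdots X^{02}X^{01}.$$

*Proof.* Factors with disjoint pairs commute. List the factors in the order in which they act. Suppose that just before $S_k$ the list consists of:

1. the pairs $i<k<j$, by increasing $i$ and then decreasing $j$;
2. the pairs containing $k$, in increasing order;
3. the pairs below $k$ in reverse lexicographic order, and the pairs above $k$ in lexicographic order.

This holds for $k=0$. Equation (1) reverses the second group, and commutations then bring the list to the same form for $k+1$. This proves the claim for the increasing order. The decreasing order follows by reflection. ∎

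### 2.3 Networks

The entries of $G(X)$ and $F(U)$ are sums over paths in two networks with vertices $0,\dots,n$. A path enters vertex $k$ through a column, leaves it through a row, and picks up the corresponding entry of $X^k$ or $U^k$.

- **$X$-network.** The input $[a,b]$ enters column $b$ of vertex $a-1$. Row $q$ of vertex $k$ leads to the output $[q,k]$ if $q\le k$, and to column $k+1$ of vertex $q$ if $q>k$.
- **$U$-network.** The input $[a,b]$ enters column $a$ of vertex $b$. Row $q$ of vertex $k$ leads to the output $[k+1,q]$ if $q>k$, and to column $k$ of vertex $q-1$ if $q\le k$.

Vertices increase along paths of the $X$-network and decrease along paths of the $U$-network. Part (b) below is a version of the classical path expansion of minors.

**Lemma 2.2.** *Let $W$ be a family.*

*(a) If $W$ is solvable, every polynomial identity satisfied by $F$ on $W^{n+1}$ is satisfied by $G$. In particular, this applies to upper bounds on the ranks of submatrices.*

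*(b) Take $r$ paths of the $X$-network that share no input, internal or output edge. Suppose that at every vertex the minor formed by the rows and columns in use is not identically zero on $W$. Then the corresponding $r\times r$ minor of $G$ is not identically zero on $W^{n+1}$.*

*(c) If $W$ is solvable, then so are $W^*$ and the closure of the set of its blocks $s{:}t$. If $W$ also contains an invertible matrix, then the closure $W^\vee$ of $\{L^{-T}:L\in W,\ \det L\neq0\}$ is solvable.*

*Proof.* Part (a) follows from density.

For (b), the Cauchy–Binet formula writes the minor as a sum, over sets $E$ of internal edges, of signed products of minors of the $X^k$. Multiply the row leading to each internal edge $e$ by an independent parameter $t_e$. This preserves $W$ and multiplies the term indexed by $E$ by $\prod_{e\in E}t_e$. Hence different terms cannot cancel, and the term given by our paths is nonzero.

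For (c), a path between coordinates $[a,b]$ with $s\le a\le b\le t$ uses only the vertices $s-1,\dots,t$ and their blocks $s{:}t$. So (1) restricts to the local equation for these blocks. The other claims follow by applying the reflection, or $M\mapsto M^{-T}$, to (1). ∎

## 3 Solutions of the local $n$-simplex equation

We call a tridiagonal pattern $P$ *admissible* if there are $1\le s\le t\le n$ such that:

1. $(s,s-1)\notin P$ and $(t+1,t)\notin P$;
2. no row $p<s$ and no column $q>t$ is multiple;
3. the block $s{:}t$, called the *core*, has size 2, or equals ${\rm C}$, or has no multiple row, or has no multiple column.

In condition 3, the core is regarded as a pattern in its own right.

**Theorem 3.1.** *Let $n\ge2$, and let $W$ be a family with pattern $P$. The following are equivalent:*

*(i) $W$ is solvable;*

*(ii) $P$ is admissible and $W=V_P$;*

*(iii) $W$ generates a rational $(n+1)$-simplex map.*

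*Proof.* Clearly (iii) implies (i). That (ii) implies (iii) is proved in Section 4. Here we assume (i) and derive (ii), using Lemma 2.2 throughout.

**Step 1: $P$ is tridiagonal.**

Let $q\ge p+2$. The $U$-network has no path from $[p,p]$ to $[q,q]$, since it would have to go from vertex $p$ to vertex $q-1>p$. If $(q,p)\in P$, the $X$-network has such a path, through the vertices $p-1$ and $q$. Hence
$$(q,p)\notin P\quad\text{for }q\ge p+2. \tag{3}$$
By induction on $n$, applied to the blocks $1{:}(n-1)$ and $2{:}n$, it remains to exclude $(1,n)\in P$ for $n\ge3$. Suppose that $(1,n)\in P$. For $c\ge2$, the $X$-network then has the one-vertex path
$$[c,n]\to[1,c-1]\quad\text{at vertex }c-1. \tag{4}$$

*Case 1: the generic $L\in W$ is singular.* Let $K$ be a minimal dependent set of its columns. The inputs $[c,n]$ all enter the $U$-network at vertex $n$. So the columns $[c,n]$, $c\in K$, of $F$ are dependent, and the same holds for $G$. By (4), $1\in K$. Thus the columns $2,\dots,n$ of $L$ are independent, and $K$ is unique.

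Suppose that $K\ne\{1\}$. We take the paths (4) for $c\in K\setminus\{1\}$ and add a path from $[1,n]$. It uses the entry $(1,n)$ at vertex 0, and so reaches column 1 of vertex 1.

In general, suppose that it has reached column $p\le k$ of vertex $k$; here $p=1$ only if $k=1$. There are two possibilities.

- If $k+1\notin K$, we leave through any nonzero entry of column $p$. One exists because $K\ne\{p\}$.
- If $k+1\in K$, a path (4) already uses the entry $(1,n)$ of this vertex. The columns $p,n$ are independent, because $K=\{p,n\}$ would force $p=k=1$ and $2\in\{1,n\}$. As $L_{1n}\ne0$, the minor with rows $1,q$ and columns $p,n$ is nonzero for some $q\ne1$. We leave through row $q$.

The path eventually reaches an output. By Lemma 2.2(b), the columns $[c,n]$, $c\in K$, of $G$ are independent, which is a contradiction.

So column 1 of $L$ vanishes and, by reflection, so does row $n$. Consider the submatrix with inputs $[c,n]$ and outputs $[1,d]$, for all $c$ and $d$. For $G$, its rank is at least $n-1$ by (4). In the $U$-network, its paths go from vertex $n$ to vertex 0. They cannot leave vertex $n$ through row $n$. Nor can they leave through row 2, which leads to vertex 1 and then to column 1 of vertex 0. So the rank for $F$ is at most $n-2$, a contradiction.

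*Case 2: the generic $L\in W$ is invertible.* By (3) for $W^\vee$, the first row of $L^{-1}$ has the form $(\lambda_1,\lambda_2,0,\dots,0)$. Hence $\lambda_1L_{1j}+\lambda_2L_{2j}=0$ for $j\ge2$. Since $L_{1n}\ne0$, we have $\lambda_2\ne0$.

Suppose that $(2,n)\notin P$. Then $\lambda_1=0$, so row 2 of $P$ contains only $(2,1)$. Trace a path of the $U$-network backwards from the output $[1,2]$. It passes through column 1 of vertex 0 to vertex 1. Then either it starts at $[1,1]$, or it comes from row 2 of a vertex $r$ and starts at $[1,r]$. So it cannot start at $[3,n]$, contrary to (4).

Therefore $(2,n)\in P$. This gives $\lambda_1\ne0$ and, by induction, $n=3$. Thus $N=L^{-T}$ has $N_{11}N_{21}\ne0$ and, by reflection, $N_{32}N_{33}\ne0$. For $W^\vee$, these four entries form a path from $[1,1]$ to $[3,3]$ through the vertices $0,1,2,3$ of the $X$-network. The $U$-network has no such path, and Step 1 is complete.

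**Step 2: forbidden configurations.**

Since $P$ is tridiagonal, a path of the $U$-network with an intermediate vertex visits consecutive vertices. So, for $p\le q$,
$$F(U)_{[p,b],[a,q]}=U^{p-1}_{bq}U^q_{pa}+U^{p-1}_{bp}\Big(\prod_{k=p}^{q-1}U^k_{k,k+1}\Big)U^q_{qa}, \tag{5}$$
where the second term is absent if $p=q$. This has the following consequence.

$(*)$ *Let $p\le q$, $a_1<a_2\le q$ and $p\le b_1<b_2$. Suppose that $P$ contains $(p,a_1)$, $(p,a_2)$, $(b_1,q)$ and $(b_2,q)$. Then $p<q$, $(p,p+1)\in P$, and $(b_i,p),(q,a_j)\in P$ for some $i,j$.*

Indeed, $a_1-1<a_2-1\le b_1<b_2$. The $X$-network has a path $[a_1,q]\to[p,b_2]$ through the vertices $a_1-1$ and $b_2$. It also has a path $[a_2,q]\to[p,b_1]$ through the vertices $a_2-1$ and $b_1$, which may coincide. The two paths share no vertex, so the corresponding $2\times2$ minor of $G$ is nonzero. The first term of (5) alone gives rank at most one. Hence the second term must be present, which proves $(*)$.

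We now establish three restrictions on $P$.

**(N1)** *$P$ does not contain all of $(p,p-1)$, $(p,p)$ and $(p+1,p)$.*

This is $(*)$ with $p=q$.

**(N2)** *Let $t\ge s+2$, and let $(k+1,k)\in P$ for $s\le k<t$. If $(s,b),(a,t)\in P$ with $b\ge s$ and $a\le t$, then $t=s+2$ and $a=b=s+1$.*

The $X$-network has a path $[s,b]\to[a,t]$ through the vertices $s-1,\dots,t$. A matching path in the $U$-network goes from vertex $b$ to vertex $a-1$. These vertices differ because $(t,s)\notin P$. Hence $t-1\le a\le b\le s+1$, as required.

**(N3)** *If row $p$ and column $q>p$ are multiple, then $q=p+1$ and $(p,p-1),(p+2,p+1)\notin P$.*

First let $q=p+1$. By reflection, it suffices to exclude $(p,p-1)\in P$. Apply $(*)$ with $a_1=p-1$. If $(p,p)\in P$, we may take $a_2=p$ and obtain $(p+1,p)\in P$, contrary to (N1). So $(p,p)\notin P$, and $(*)$ gives $(p,p+1),(p+1,p),(p+1,p+1)\in P$.

By (N2), the first row of the block $(p-1){:}(p+1)$ is empty. After renumbering, this block has pattern $\{(2,1),(2,3),(3,2),(3,3)\}$. It is singular, so the columns $[1,3],[2,3],[3,3]$ of its matrix $F$ are dependent.

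In the $X$-network, however, these inputs start edge-disjoint paths with weights
$$X^2_{21}X^0_{23},\qquad X^3_{32}X^1_{33},\qquad X^3_{23}X^2_{33}.$$
The minors at the vertices 2 and 3 are $L_{21}L_{33}$ and $-L_{23}L_{32}$, and both are nonzero. This contradicts Lemma 2.2.

If $q\ge p+2$, then $(*)$ forces $q=p+2$ and $(p,p+1),(p+2,p+1)\in P$. This has just been excluded.

**Step 3: $P$ is admissible.**

Let $m$ be the first multiple row, or $m=n$ if there is none. If some column $q>m$ is multiple, then by (N3) we may take $s=m$ and $t=m+1$.

Otherwise, let $s{:}t$ be the largest block that contains $m$ and whose whole subdiagonal lies in $P$. Conditions 1 and 2 hold, and so does condition 3 if $t\le s+1$.

Let $t\ge s+2$. By (N1) and (N3), every element of the core off the subdiagonal lies in row $s$ or in column $t$. By (N3), this row and this column of the core each contain at most one element. If both are nonempty, (N2) shows that the core is ${\rm C}$. If the column is empty, the core has no multiple row. If the row is empty, the core has no multiple column.

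**Step 4: $W=V_P$.**

Since $W$ is irreducible, it contains a matrix with support exactly $P$. The codimension in $V_P$ of its orbit under rescaling equals the number of independent cycles in the bipartite row–column graph of $P$. For admissible $P$, this graph is a forest unless the core is the full $2\times2$ pattern. In that case it has exactly one cycle.

So, if $W\ne V_P$, the cores $\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$ form a solvable family $x_2x_3=\kappa x_1x_4$ with $\kappa\ne0$. For $n=2$, write $X=(x,y,z)$ and $U=(u,v,w)$. Then
$$
F=\begin{pmatrix}u_1&u_2&0\\u_3&u_4&0\\0&0&1\end{pmatrix}\begin{pmatrix}v_1&v_2w_3&v_2w_4\\0&w_1&w_2\\v_3&v_4w_3&v_4w_4\end{pmatrix},
$$
$$
G=\begin{pmatrix}x_1y_1&x_2y_1&y_2\\x_3z_1+x_1y_3z_2&x_4z_1+x_2y_3z_2&y_4z_2\\x_3z_3+x_1y_3z_4&x_4z_3+x_2y_3z_4&y_4z_4\end{pmatrix}. \tag{6}
$$
Let $\Delta_j$ be the minor of a matrix $M$ with rows $1,2$ and columns $1,j$. On our family, $M=F$ satisfies $M_{32}\Delta_3=\kappa M_{33}\Delta_2$. For $M=G$ with $y=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$, this identity reads $x_3x_4z_1z_3=0$, which is false. Hence $W=V_P$. ∎

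**Corollary 3.2.** *The largest dimension of a solvable family is $n+2$, so the largest dimension of a map generated by a family is $(n+1)(n+2)$. The number of solvable families is $16$ for $n=2$, $84$ for $n=3$, and*
$$(321n+380)\,4^{n-5}\quad\text{for } n\ge4 .$$

*Proof.* A core of size $l$ has at most $l+2$ elements, with equality only for the full $2\times2$ pattern. At most $n-l$ elements lie outside the core. Both bounds are attained by a full $2\times 2$ core completed by diagonal entries.

There are $9\cdot4^{n-2}$ tridiagonal patterns without a multiple row, and all are admissible. We count the remaining admissible patterns by the core chosen in Step 3. There are two possibilities.

- The core itself has a multiple row. There are six such cores of size 2, namely all patterns with a full row except $\{(1,1),(1,2)\}$. There are two of each size $l\ge3$, and in addition there is ${\rm C}$.
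- The core has no multiple row. Then $m=t$ and $(t,t+1)\in P$. There is one such core of size 1, and there are three of each size $l\ge2$.

Subject to conditions 1 and 2, the other rows $p<s$ and columns $q>t$ can be filled freely, and this does not alter the core chosen in Step 3. Each side has the generating function $1+3x/(1-4x)=(1-x)/(1-4x)$. The total is
$$
\Big(\frac{1-x}{1-4x}\Big)^2\Big[6x^2+x^3+\frac{2x^3}{1-x}+x\Big(x+\frac{3x^2}{1-x}\Big)\Big]=\frac{7x^2-8x^3+x^5}{(1-4x)^2}.
$$
Adding $9\cdot4^{n-2}$ to the coefficient of $x^n$ gives the result. ∎

**Example 3.3.** For $n=3$, the 84 admissible patterns are the subpatterns of ${\rm A},{\rm B},{\rm C},{\rm D}$ and of their reflections, and the bound is 20. This recovers the list of [1]. It also shows that relations between the entries, such as vanishing minors, give no further solvable families.

## 4 Set-theoretical solutions to the $(n+1)$-simplex equation

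We first construct maps for the cores and then attach the remaining rows and columns. The second step needs a covariance property, which we now define.

A *step map* is a self-map $\psi$ of an interval of integers with $|\psi(p)-p|\le1$. For the pattern $\{(p,\psi(p))\}$, we write $\xi^k_p=X^k_{p,\psi(p)}$ and $\eta^k_p=U^k_{p,\psi(p)}$, and call these entries *weights*. In each network exactly one path ends at the output $[p,q]$, and the two paths start at the same input. They are listed in Table 1, where $a=\psi(p)$ and $b=\psi(q)$.

| Case | Input | Weight in $G$ | Weight in $F$ |
|---|---|---|---|
| $p<q$ and $a\le b$; or $p=q=a$ | $[a,b]$ | $\xi^q_p\,\xi^{a-1}_q$ | $\eta^{p-1}_q\eta^b_p$ |
| $p=q$, $a=p+1$ | $[a,a]$ | $\xi^p_p$ | $\eta^{p-1}_p\eta^{p+1}_p$ |
| $p=q$, $a=p-1$ | $[a,a]$ | $\xi^p_p\,\xi^{p-2}_p$ | $\eta^{p-1}_p$ |
| $q=a=p+1$, $b=p$ | $[p,q]$ | $\xi^q_p\,\xi^p_q\,\xi^{p-1}_p$ | $\eta^{p-1}_q\eta^p_p\,\eta^q_q$ |

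*Table 1. The paths ending at $[p,q]$.*

A *labelling* $g$ assigns nonzero numbers to all edges of both networks, including inputs and outputs. It acts on $X$ and $U$ by multiplying each entry by the label of its row and dividing by the label of its column.

- In a *row $\psi$-labelling*, the two networks have the same input labels, and at every vertex row $p$ carries the label of column $\psi(p)$.
- In a *column $\varphi$-labelling*, the two networks have the same output labels, and at every vertex column $q$ carries the label of row $\varphi(q)$.

A row labelling is determined by its input labels, which are arbitrary. By Table 1 its output labels also agree, so it preserves (1). Reflection interchanges the two kinds of labelling.

We call $S$ *row $\psi$-covariant* if $S(g\cdot X)=g\cdot S(X)$ for all row $\psi$-labellings, and similarly for columns. For the identity step map the two notions coincide.

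### 4.1 Maps generated by the cores

**Proposition 4.1.** *If a tridiagonal pattern $P$ of size $n\ge1$ has no multiple row, then $V_P$ generates an ${\rm id}$-covariant $(n+1)$-simplex map.*

*Proof.* First let $P=\{(p,\psi(p))\}$. Put
$$\eta^k_p=\xi^k_p\quad\text{for }k\ge p, \tag{7}$$
and determine $\eta^{p-1}_q$, $p\le q$, by equating the last two columns of Table 1. Then $\eta^{p-1}_q$ is a Laurent monomial in the weights of rows $p$ and $q$ in the slots $k\le q+1$. This is the only solution of (1) that satisfies (7), so it is ${\rm id}$-covariant.

We compare the final weights of row $q$ of $X^{ij}$ in the two orders.

If $q\le i$, the weight never changes.

If $i<q<j$, it is changed only by $S_j$, and its new value depends only on the rows $r\le q$ of the arguments of $S_j$. Any earlier map holds such an argument in slot $j-1$ or $j$. By (7), these rows therefore still have their initial values in both orders.

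If $q\ge j$, consider the row $\{i,j,q+1\}$ of the product in Lemma 2.1. Its only nonzero entry is the weight in question, multiplied by weights of the two preceding kinds. So this weight also agrees.

Finally, if $P$ has empty rows, set $\psi(q)=q$ and $\xi_q^k=1$ for each such row $q$ and all $k$. By Table 1, the map preserves these conditions. Both paths to $[p,q]$ use exactly the rows $p$ and $q$, so (1) remains true when the auxiliary ones are replaced by zeros. ∎

The next map is a normalisation of the refactorisation studied in [6], and the uniqueness argument follows that paper. Conservation of determinants is also used in [1]. We write $|x|=\det x$.

**Proposition 4.2.** *If a $2\times2$ pattern $P$ has at least three elements, then $V_P$ generates an ${\rm id}$-covariant birational tetrahedron map.*

*Proof.* By reflection, we may assume that $(1,1)\in P$. In the notation of (6), put
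$$u_1=x_1,\quad v_1=y_1,\quad u_3=\frac{G_{21}}{y_1},\quad v_3=G_{31},\quad v_2=\frac{x_4y_2z_1-x_2z_2|y|}{|x||z|},$$
$$v_4=\frac{|y|+v_2v_3}{y_1},\qquad u_2=\frac{x_2z_4|y|-x_4y_2z_3}{|z|\,v_4},\qquad u_4=\frac{x_4y_4}{v_4}.$$
If $(2,2)\notin P$, then $v_4=0$, and we put instead $u_4=0$ and $u_2=-|x|/u_3$.

We have $|v|=|y|$. The first column of $G$ is $(u_1v_1,u_3v_1,v_3)^T$, and the first row of $G^{-1}$ is
$$\frac{1}{|x||y|}\,(u_4v_4,\ -u_2v_4,\ -|x|v_2).$$
Their product is 1, which gives $|u|=|x|$ when $v_4\neq0$. When $v_4=0$, this equality holds by definition.

So $Q=\hat u\hat v$ has the same first column as $G$, and $Q^{-1}$ has the same first row as $G^{-1}$. Hence $Q^{-1}G=1\oplus w$, which defines $w$. We have $|w|=|z|$. By (6), $w_1=z_1$ and $u,v,w\in V_P$. Thus the map solves (1) and preserves the $(1,1)$ entry and the determinant of each factor.

These invariants, together with the product, determine generic factors. To see this, let $\Pi=A_2\cdots A_m\Pi'$, where $A_j=\left(\begin{smallmatrix}a_j&b_j\\c_j&d_j\end{smallmatrix}\right)$ acts on the coordinates $1,j$ and $\Pi'$ does not involve coordinate 1. Then
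$$\Pi_{j1}=c_j\prod_{l>j}a_l,\qquad (\Pi^{-1})_{1j}=-\frac{b_j}{|A_j|}\prod_{l>j}\frac{d_l}{|A_l|}.$$
The first formula determines all $c_j$. If all $d_j\ne0$, the second then determines $A_m,\dots,A_2$ in turn. If all $d_j=0$, then $b_j=-|A_j|/c_j$. We remove these factors and repeat the argument.

For three factors, this uniqueness gives ${\rm id}$-covariance. Applied to $G^T$, it shows that the map is generically injective, and hence birational. For the six factors of Lemma 2.1, it gives (2). ∎

We turn to ${\rm C}$. Write
$$X^k=\begin{pmatrix}0&\alpha_k&0\\\gamma_k&0&\delta_k\\0&\beta_k&0\end{pmatrix},$$
and use primes for the entries of $U^k$. Equation (1) becomes
$$
\begin{gathered}
\alpha_0'\alpha_2'=\alpha_1,\qquad \beta_0'\alpha_2'=\alpha_3\beta_1,\qquad \beta_2'=\beta_3\beta_1,\\
\gamma_1'=\gamma_2\gamma_0,\qquad \delta_1'\gamma_3'=\gamma_2\delta_0,\qquad \delta_1'\delta_3'=\delta_2,\\
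\gamma_0'\alpha_1'\gamma_2'=\alpha_2\gamma_1\alpha_0,\qquad \delta_0'\alpha_3'+\gamma_0'\alpha_1'\delta_2'\beta_3'=\alpha_2\delta_1,\\
\beta_1'\gamma_2'=\gamma_3\beta_0+\delta_3\beta_2\gamma_1\alpha_0,\qquad \beta_1'\delta_2'\beta_3'=\delta_3\beta_2\delta_1 .
\end{gathered}\tag{8}
$$
This system appears in [1]. Its splitting into two pentagon-type parts and a mixed part is of the kind described in [5, 14]. The map selected from it in [1] has $\gamma_2'=1$. We need a different branch.

**Proposition 4.3.** *Let $K=1+\dfrac{\alpha_0\gamma_1\beta_2\delta_3}{\beta_0\gamma_3}$. The formulae*
$$
\begin{aligned}
(\alpha_0',\dots,\alpha_3')&=\Big(\frac{\alpha_1}{\alpha_3},\ \frac{\alpha_0}{\gamma_3},\ \alpha_3,\ \frac{\alpha_2}{K}\Big),&
(\beta_0',\dots,\beta_3')&=(\beta_1,\ \beta_0,\ \beta_1\beta_3,\ \delta_1\beta_2),\\
(\gamma_0',\dots,\gamma_3')&=\Big(\frac{\gamma_1\alpha_2}{K},\ \gamma_0\gamma_2,\ \gamma_3K,\ \gamma_2\Big),&
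(\delta_0',\dots,\delta_3')&=\Big(\delta_1,\ \delta_0,\ \frac{\delta_3}{\beta_0},\ \frac{\delta_2}{\delta_0}\Big)
\end{aligned}\tag{9}
$$
*define a 4-simplex map generated by ${\rm C}$. It is column covariant for the transposition $(2\,3)$ and row covariant for the transposition $(1\,2)$.*

*Proof.* Substitution shows that (9) solves (8). To verify (2), put
$$
m_1=\frac{\alpha_{01}\gamma_{02}\beta_{03}\delta_{04}}{\beta_{01}\gamma_{04}},\qquad
m_2=\frac{\alpha_{03}\gamma_{13}\beta_{23}\delta_{24}}{\beta_{03}\delta_{04}\gamma_{24}},
$$
$$
m_3=\frac{\alpha_{02}\gamma_{12}\beta_{13}\delta_{14}}{\beta_{02}\alpha_{04}\gamma_{14}},\qquad
m_4=\frac{\alpha_{04}\gamma_{14}\beta_{24}\delta_{34}}{\beta_{04}\gamma_{34}},
$$
and
$$H_1=1+m_1+m_1m_2,\quad H_2=1+m_2,\quad H_3=1+m_3,\quad H_4=1+m_4+m_3m_4 .$$
Let $K_k$ and $\tilde K_k$ be the values of $K$ at the step $S_k$ in the increasing and decreasing orders. Successive substitution gives
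$$K_0=1+m_1,\quad K_1=1+m_3,\quad K_2=1+\frac{m_1m_2}{K_0},\quad K_3=1+m_4K_1,\quad K_4=1+\frac{m_2}{K_0K_2},$$
$$\tilde K_4=1+m_4,\quad \tilde K_3=1+m_2,\quad \tilde K_2=1+\frac{m_3m_4}{\tilde K_4},\quad \tilde K_1=1+m_1\tilde K_3,\quad \tilde K_0=1+\frac{m_3}{\tilde K_2\tilde K_4}.$$
These satisfy two copies of the familiar five-term relations:
$$K_0K_2=\tilde K_1=H_1,\quad K_2K_4=\tilde K_3=H_2,\quad K_1=\tilde K_0\tilde K_2=H_3,\quad K_3=\tilde K_2\tilde K_4=H_4 .$$
The rest of the substitution is monomial, and both orders give the values in Table 2.

| $ij$ | $\alpha$ | $\gamma$ | $\beta$ | $\delta$ |
|---|---|---|---|---|
| 01 | $\alpha_{12}/\alpha_{14}$ | $\gamma_{12}\alpha_{13}/H_3$ | $\beta_{12}$ | $\delta_{12}$ |
| 02 | $\alpha_{02}/(\alpha_{04}\gamma_{14}\alpha_{24})$ | $\gamma_{02}\alpha_{03}\gamma_{13}\alpha_{23}/H_1$ | $\beta_{02}$ | $\delta_{02}$ |
| 03 | $\alpha_{14}/\alpha_{34}$ | $\gamma_{14}\alpha_{24}H_3/H_4$ | $\beta_{12}\beta_{14}$ | $\delta_{14}/\beta_{02}$ |
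| 04 | $\alpha_{13}H_4/(\alpha_{24}H_3)$ | $\gamma_{13}\alpha_{23}/H_2$ | $\delta_{12}\beta_{13}$ | $\delta_{13}/\delta_{02}$ |
| 12 | $\alpha_{01}/(\gamma_{04}\gamma_{24})$ | $\gamma_{01}\gamma_{03}\gamma_{23}$ | $\beta_{01}$ | $\delta_{01}$ |
| 13 | $\alpha_{04}/\gamma_{34}$ | $\gamma_{04}\gamma_{24}H_1$ | $\beta_{02}\beta_{04}$ | $\delta_{04}/\beta_{01}$ |
| 14 | $\alpha_{03}/(\gamma_{24}H_1)$ | $\gamma_{03}\gamma_{23}$ | $\delta_{02}\beta_{03}$ | $\delta_{03}/\delta_{01}$ |
| 23 | $\alpha_{34}$ | $\gamma_{34}H_4$ | $\beta_{12}\beta_{14}\beta_{34}$ | $\delta_{34}/(\beta_{02}\beta_{04})$ |
| 24 | $\alpha_{24}/H_4$ | $\gamma_{24}H_2$ | $\delta_{12}\beta_{13}\delta_{14}\beta_{24}$ | $\delta_{24}/(\delta_{02}\beta_{03}\delta_{04})$ |
| 34 | $\alpha_{23}/H_2$ | $\gamma_{23}$ | $\delta_{13}\beta_{23}$ | $\delta_{23}/\delta_{03}$ |

*Table 2. The common value of the two sides of (2).*

Now take a column $(2\,3)$-labelling with output labels $g_1,\dots,g_6$, in lexicographic order. It fixes all $\beta,\delta,\beta',\delta'$. It multiplies the other entries by
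$$
\alpha:\Big(\frac{g_1}{g_3},\frac{g_1}{g_6},\frac{g_2}{g_5},\frac{g_3}{g_6}\Big),\qquad
\gamma:\Big(\frac{g_2}{g_1},\frac{g_5}{g_1},\frac{g_4}{g_2},\frac{g_5}{g_3}\Big),
$$
$$
\alpha':\Big(\frac{g_1}{g_3},\frac{g_1}{g_5},\frac{g_3}{g_6},\frac{g_2}{g_5}\Big),\qquad
\gamma':\Big(\frac{g_2}{g_1},\frac{g_4}{g_1},\frac{g_5}{g_3},\frac{g_4}{g_2}\Big).
$$
This preserves $K$ and (9), which proves column covariance.

Reflection acts by $\alpha_k\leftrightarrow\delta_{3-k}$ and $\gamma_k\leftrightarrow\beta_{3-k}$. It preserves both the function $K$ and the monomial map obtained from (9) by setting $K=1$. Row covariance follows. ∎

### 4.2 Construction of maps for all admissible patterns

**Proposition 4.4.** *Let $2\le s\le n$. Let $P$ be a tridiagonal pattern with $(s,s-1)\notin P$ and no multiple row $p<s$. Suppose that the block $s{:}n$ generates a simplex map $S'$ that is column $\varphi$-covariant, where $\varphi$ is a step map of $\{s,\dots,n\}$ with $\varphi(s)=s$. Then $V_P$ generates an $(n+1)$-simplex map $S$.*

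*If $S'$ is also row $\psi'$-covariant, then $S$ is row covariant for a step map extending $\psi'$.*

*Proof.* First suppose that every row $p<s$ has an element $(p,\psi(p))$, with weights $\xi^k_p$ and $\eta^k_p$. Denote the blocks $s{:}n$ of $X^k$ and $U^k$ by $Z^k$ and $Y^k$. Let $\mu$ be the $(s+1)$-simplex map of Proposition 4.1 for the $s\times s$ pattern $\{(p,\psi(p)):p<s\}$.

We define $S$ by applying $\mu$ to the weights in the slots $0,\dots,s$, and by setting
$$
\begin{gathered}
\eta^k_p=\xi^{\varphi(k)}_p\quad(k\ge s),\qquad (Y^{s-1},\dots,Y^n)=S'(Z^{s-1},\dots,Z^n),\\
Y^{p-1}_{cb}=\frac{\xi^c_p}{\xi^{\varphi(b)}_p}\,Z^{\psi(p)-1}_{cb}\qquad(p<s\le b,c).
\end{gathered}\tag{10}
$$
The two rules for the weights in slot $s$ agree because $\varphi(s)=s$.

The rows $[p,q]$ of (1) with $q<s$ hold by the definition of $\mu$. Those with $p\ge s$ hold by the definition of $S'$. A row $[p,c]$ with $p<s\le c$ can be nonzero only in the columns $[\psi(p),b]$, $b\ge s$. There (1) reads
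$$Y^{p-1}_{cb}\eta^b_p=\xi^c_pZ^{\psi(p)-1}_{cb}.$$
So $S$ solves (1). Moreover, it is the only solution with the given weights and the given $Y^{s-1},\dots,Y^n$.

We verify (2) separately for the weights and for the blocks $Z^{ij}$ of the matrices $X^{ij}$.

1. *Weights, $j\le s+1$.* These matrices fill the slots $0,\dots,s$ of $S_0,\dots,S_{s+1}$. The claim is the simplex equation for $\mu$.

2. *Weights, $i\ge s$.* These are only copied according to $\varphi$. Tracing a final value back, we follow a path of the $X$-network for the step map $\varphi$ in the increasing order, and a path of the $U$-network in the decreasing order. By Table 1, both lead to the same initial value.

3. *Weights, $i\le s<j$.* Let $v_j$ be the collection of weights of $X^{0j},\dots,X^{sj}$. The map $S_j$ acts on $v_j$ by $\mu$. The maps $S_0,\dots,S_s$ together replace each $v_j$ by $v_{\varphi(j-1)+1}$. Applying $\mu$ to all the $v_j$ commutes with this replacement.

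4. *Blocks, $i\ge s-1$.* The claim is the simplex equation for $S'$.

5. *Blocks, $i\le s-2$ and $j\ge s$.* For $l<s$, put $z_l=(Z^{ls},\dots,Z^{l,n+1})$, so that $S_l$ acts on $z_l$ by $S'$. Let $p=i+1$ and $i'=\psi(p)-1$.

   By (10), $S_j$ replaces $Z^{ij}$ by a rescaling of $Z^{i'j}$. The row labels of this rescaling are the weights of row $p$ in the slots $s,\dots,n$ before $S_j$. Its column labels are the same weights after $S_j$.

   Let $g$ be the column $\varphi$-labelling whose output labels are the initial weights of row $p$ of the matrices $X^{jl}$, $s\le j<l$. As $j$ increases, the maps $S_j$ propagate these labels backwards through the $U$-network. As $j$ decreases, they propagate them backwards through the $X$-network.

   So the final $z_i$ is $g\cdot S'(z_{i'})$ in the increasing order, and $S'(g\cdot z_{i'})$ in the decreasing order. These are equal by covariance.

6. *Blocks, $j\le s-1$.* Trace the final $Z^{ij}$ back, using the last formula in (10). In the two orders we follow the two paths of Table 1 for $\psi$ that end at $[i+1,j]$. So we arrive at the same initial block.

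   Along the way, the entry $(c,b)$ is multiplied by $\pi_{c+1}/\pi_{\varphi(b)+1}$. In the increasing order, $\pi_l$ is the weight of the $X$-path evaluated at the initial $v_l$. In the decreasing order, it is the weight of the $U$-path evaluated at $\mu(v_l)$. These are equal by the definition of $\mu$.

Both sides of (2) are defined. Indeed, all weights remain Laurent monomials, and $S'$ is applied only as in its own simplex equation or to rescalings of generic tuples.

Next, take a row labelling for the step map $\psi\cup\psi'$. It fixes all weights and restricts to a row $\psi'$-labelling for the block $s{:}n$. Covariance of $S$ follows from that of $S'$ and the uniqueness noted above.

Empty rows $p<s$ are treated as in Proposition 4.1. We set $\psi(p)=p$ and give them weight 1, which is preserved by $S$ and by the row labellings. We then replace these ones by zeros in (1). ∎

*Proof of Theorem 3.1, (ii)⇒(iii).* Let $s{:}t$ be the core of $P$. A $2\times2$ pattern with at most two elements has no multiple row or no multiple column. So Propositions 4.1–4.3 and reflection cover every core.

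In each case the core generates a simplex map that is column covariant for a step map fixing $s$, and row covariant for a step map fixing $t$. If $s>1$, Proposition 4.4 extends it to the block $1{:}t$, and the extension is again row covariant for a step map fixing $t$. If $t<n$, the reflection of Proposition 4.4 then extends it to $P$. ∎

**Example 4.5.** Take $n=4$ and
$$X^k=\begin{pmatrix}0&e_k&0&0\\0&0&\alpha_k&0\\0&\gamma_k&0&\delta_k\\0&0&\beta_k&0\end{pmatrix}.$$
The construction gives a 25-dimensional 5-simplex map. It acts by (9) on the lower blocks in the slots $1,\dots,4$. Its other components are
$$(e_0',\dots,e_4')=\Big(\frac{e_1}{e_2},e_1,e_2,e_4,e_3\Big),\qquad(\alpha_0',\gamma_0',\beta_0',\delta_0')=\Big(\frac{e_2\alpha_1}{e_4},\frac{e_3\gamma_1}{e_2},\beta_1,\delta_1\Big).$$

### 4.3 Matrix-valued entries

For $n=2$, block refactorisation is treated in [6]. We recall that a noncommutative version of the case $n=3$ was studied in a sequel to [1], entitled *Noncommutative solutions to the local tetrahedron equation*. We could not consult it, and we claim no priority for that case.

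**Proposition 4.6.** *Let $r\ge1$, and let the entries in the positions of $P$ be free $r\times r$ matrices. Then (1) is generically solvable within this class if and only if $P$ is admissible.*

*Proof.* Consider Steps 1–3 of the proof of Theorem 3.1 for $W=V_P$. Apart from restriction to blocks and reflection, they use solvability only to transfer rank bounds from $F(U)$ to $G(X)$, or from $F(U^{-T})$ to $G(X^{-T})$.

Each bound "rank $\le\rho$" holds because all relevant paths pass through a set of $\rho$ edges. For a minimal dependent set $K$ of columns, this follows from Hall's theorem: these columns meet only $|K|-1$ rows of $P$. For $U^{-T}$, the only bounds used have $\rho=0$ and hold for arbitrary matrices.

For matrix entries, the same submatrices therefore have rank at most $\rho r$. Transferring these bounds to $G$ and substituting $X^k\otimes I_r$ recovers the scalar bounds. So $P$ is admissible.

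Conversely, let $P$ be admissible. Table 1 and the equation $Y^{p-1}_{cb}\eta^b_p=\xi^c_pZ^{\psi(p)-1}_{cb}$ remain valid for matrices in the order written. They are solved by choosing $\eta^k_p=I$ for $k\ge p$. Using reflection, we are left with the cores of Propositions 4.2 and 4.3.

System (8) is also valid in the order written. Put $\alpha_1'=\alpha_2'=\alpha_3'=\beta_3'=\gamma_2'=\delta_1'=I$. It then determines the other ten unknowns one at a time.

For a $2\times2$ core containing $(1,1)$, write $M=G(X)$ and put $v_1=I$, $u_1=M_{11}$, $u_3=M_{21}$ and $v_3=M_{31}$. If $(2,2)\notin P$, take
$$w_2=w_3=I,\quad u_2=M_{13},\quad v_2=u_3^{-1}M_{22},\quad w_1=u_2^{-1}(M_{12}-u_1v_2).$$
Otherwise take $u_4=v_4=I$, $w_3=M_{32}$, $w_4=M_{33}$ and
$$u_2=(M_{12}-M_{13}w_4^{-1}w_3)(M_{22}-M_{23}w_4^{-1}w_3)^{-1}.$$
Then $u^{-1}\left(\begin{smallmatrix}M_{12}&M_{13}\\M_{22}&M_{23}\end{smallmatrix}\right)$ has the form $\left(\begin{smallmatrix}v_2w_3&v_2w_4\\w_1&w_2\end{smallmatrix}\right)$, which defines the remaining unknowns. These formulae preserve triangular patterns. In all cases the inverses exist at some point with scalar entries, and hence generically. ∎

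## 5 Conclusions

We classified, for all $n$, the irreducible rescaling-invariant varieties of matrices on which the local $n$-simplex equation is solvable. Each of them is a space of tridiagonal matrices built around a single core, and each generates a rational $(n+1)$-simplex map. Within this class, solvability of the local equation is therefore equivalent to the existence of a simplex map with the given Lax matrix.

The following questions remain open here.

- **Varieties without rescaling invariance.** Lax matrices with constant entries or fixed parameters, such as those of [9, 10], are not classified by Theorem 3.1. For them, different paths may cancel.
- **Invertibility.** The maps (10) need not be birational. One could ask which admissible patterns generate birational maps.
- **Noncommutative maps.** Proposition 4.6 gives correspondences only. We have not shown that they contain simplex maps when $r>1$.
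- **Integrability.** We have not studied Poisson structures or Liouville integrability for the maps (9) and (10).
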